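\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Hy}{{\mathbb H}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\fa}{{\mathfrak a}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Berestycki--Lions problem on symmetric spaces of nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The existence theorem of Berestycki and Lions for scalar field equations, and its vector version due to Brezis and Lieb, are extended to all symmetric spaces of nonpositive curvature of dimension at least three, in particular to hyperbolic spaces. For a general subcritical nonlinearity, a nonzero solution exists if and only if the energy takes a negative value, which is decided by a one-dimensional integral. In that case there is a least energy solution at the mountain pass level. No Ambrosetti--Rabinowitz or monotonicity condition is needed. The hyperbolic plane is a true exception: there we give a smooth nonlinearity with the mountain pass geometry for which the only solution is zero.
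\end{abstract}

\section{Introduction}

We are concerned with solutions $u\in H^1(X;\R^M)$ of the field equation
\begin{equation}\label{eq}
-\Delta u=\nabla G(u)
\end{equation}
on a simply connected Riemannian symmetric space $X$ of nonpositive curvature and dimension $n$. They are the critical points of the energy
\[
E(u)=\int_X\Big(\frac12|\nabla u|^2-G(u)\Big)dx .
\]
The potential $G$ is subcritical at infinity, and near the origin it lies strictly below $\frac12\lambda_0|z|^2$, where $\lambda_0$ is the bottom of the spectrum of $-\Delta$. Nothing is assumed about its shape in between. The question is whether the mountain pass geometry of $E$ is by itself enough to produce a solution. Two things stand in the way: the isometry group is not compact, and critical sequences need not be bounded.

\subsection{The Euclidean problem}

On $\R^n$ the answer is classical. Berestycki and Lions \cite{BL} proved for $n\ge3$ and $M=1$ that a least energy solution exists as soon as $G$ is positive at one point, and that this condition is necessary. The plane was treated by Berestycki, Gallou\"et and Kavian \cite{BGK}, and systems by Brezis and Lieb \cite{BrL}. Jeanjean and Tanaka \cite{JT} identified the least energy with the mountain pass level; see \cite{T} for nonlinearities of critical growth. On the line the statement is false, since a heteroclinic orbit may take the place of the homoclinic one.

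All of these existence results depend on the dilations $u\mapsto u(\cdot/s)$. Dilations remove the Lagrange multiplier, give the Poho\v{z}aev identity, and supply an optimal mountain pass path.

\subsection{Curved spaces}

A symmetric space that is not flat has no homotheties other than isometries, and the existence results known to us use additional structure instead. Pure powers on the hyperbolic space $\Hy^n$ were treated by Mancini and Sandeep \cite{MS} and by Christianson and Marzuola \cite{CM}. Christianson, Marzuola, Metcalfe and Taylor \cite{CMMT} extended this to weakly homogeneous manifolds, which include all our spaces; see also \cite{BFV}. There the multiplier is removed by homogeneity. The Nehari constraint handles special combinations of powers, as in the recent paper \cite{MM}. A general nonlinearity is allowed in \cite{CFHR}, but it is multiplied by an integrable weight and a small parameter. The monotonicity trick \cite{J} gives bounded critical sequences only for almost every value of a parameter. To our knowledge the analogue of the Berestycki--Lions theorem has remained open even for $\Hy^3$.

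We prove it for every non-flat $X$ with $n\ge3$. The criterion $\sup G>0$ has to be replaced by the following one, in which $h=2\sqrt{\lambda_0}$ (so $h=n-1$ on $\Hy^n$):
\begin{equation}\label{crit}
I(\varphi):=\int_\R\Big(\frac12|\varphi'|^2-G(\varphi)\Big)e^{ht}\,dt<0
\quad\text{for some }\varphi\in C^1_c(\R;\R^M).
\end{equation}
The functional $I$ is familiar from the variational theory of travelling fronts \cite{LMN}. For a bistable nonlinearity, \eqref{crit} says that the speed of its front exceeds $h$. The same comparison of speeds governs propagation for the parabolic equation on $\Hy^n$, studied by Matano, Punzo and Tesei \cite{MPT}.

The proof uses dilations along horospheres only. They are not homotheties, but each part of the energy is homogeneous under them, and the exponents are nonnegative exactly when $X\neq\Hy^2$. Several ingredients are taken from the Euclidean theory. Minimization under a Poho\v{z}aev constraint goes back to Shatah \cite{Sh}. Dilations in all variables but one, with a separate argument when only two variables are dilated, were used by Mari\c{s} \cite{Ma} for travelling waves of Schr\"odinger equations. The splitting argument is that of \cite{BrL83,BrL}, and the construction of paths follows \cite{JT}.

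\medskip
Section 2 introduces the dilations and the corresponding Poho\v{z}aev identity. Section 3 solves a constrained problem, and Section 4 turns its minimizers into solutions. Section 5 is devoted to the hyperbolic plane. The main results are Theorem~\ref{main} (existence for $n\ge3$) and Theorem~\ref{plane} (nonexistence on $\Hy^2$). Together with the Euclidean results, they show that the line and the hyperbolic plane are the only spaces of our class on which the Berestycki--Lions theorem fails. We do not treat critical growth, nor the borderline case where $G(z)\sim\frac12\lambda_0|z|^2$ at the origin. Three standard lemmas are placed in the Appendix.

\section{Horospherical dilations}

In Sections 2--4 the space $X$ is not flat, $n\ge3$, $2^*=\frac{2n}{n-2}$, and $H^1=H^1(X;\R^M)$. We assume that $G\in C^1(\R^M)$, $G(0)=0$, and
\begin{gather}
|\nabla G(z)|\le C(|z|+|z|^{2^*-1}),\label{G1}\\
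\limsup_{z\to0}\frac{2G(z)}{|z|^2}<\lambda_0,\qquad
\limsup_{|z|\to\infty}\frac{G(z)}{|z|^{2^*}}\le0.\label{G2}
\end{gather}
Since $H^1$ is imbedded in $L^q$ for $2\le q\le2^*$, we have $E\in C^1(H^1)$.

We recall the Iwasawa coordinates, see \cite[Chapter VI]{He}. Write $X=\R^m\times X_0$ with $X_0$ of noncompact type. The Iwasawa group $N_0A$ acts simply transitively on $X_0$. In the resulting left-invariant metric, the Lie algebra $\fa$ of $A$ and the positive root spaces are mutually orthogonal. Put $N=\R^m\times N_0$, and choose an orthonormal basis $Y_1,\dots,Y_k$ of its Lie algebra such that for each $i$ one of the following holds:
\begin{itemize}
\item $Y_i$ lies in the root space of a positive root $\alpha_i$, and then $\nu_i$ denotes the height of $\alpha_i$;
\item $Y_i\in\R^m$, and then $\alpha_i=0$ and $\nu_i=1$.
\end{itemize}
We regard the $Y_i$ as left-invariant vector fields on $N$, and set $\rho=\frac12\sum_i\alpha_i\ne0$. If $(y,\xi)\in N\times\fa$ is identified with the point $y\exp(-\xi)$ of $X$, then
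\begin{equation}\label{coord}
|\nabla u|^2=|\nabla_\xi u|^2+\sum_ie^{-2\alpha_i(\xi)}|Y_iu|^2,\qquad dx=e^{2\rho(\xi)}\,dy\,d\xi,
\end{equation}
where $dy$ is a Haar measure. Moreover $\lambda_0=|\rho|^2$ and $h=2|\rho|$. On $\Hy^n$ these are the coordinates in which the metric is $d\xi^2+e^{2\xi}|dy|^2$, $y\in\R^{n-1}$.

Let
\[
L=\max_i\nu_i,\qquad Q=\sum_i\nu_i,
\]
and for $1\le j\le L$ define
\begin{gather*}
K_j(u)=\frac12\sum_{\nu_i=j}\int_Xe^{-2\alpha_i}|Y_iu|^2dx,\\
B(u)=\frac12\int_X|\nabla_\xi u|^2dx,\qquad P(u)=B(u)-\int_XG(u)\,dx .
\end{gather*}
Thus $E=\sum_jK_j+P$. By a \emph{translation} we mean a left translation of the group $NA$. Translations are isometries, they act transitively, and they preserve $B$, $P$ and each $K_j$. An integration by parts in $\xi$ gives
\begin{equation}\label{hardy}
2B(u)-\lambda_0\|u\|_2^2=\int_{N\times\fa}|\nabla_\xi(e^{\rho}u)|^2dy\,d\xi\ge0 .
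\end{equation}
Hence $B+\sum_jK_j$ is the square of an equivalent norm on $H^1$.

Heights add under the Lie bracket, so for $s>0$ there is an automorphism $\delta_s$ of $N$ whose differential multiplies $Y_i$ by $s^{\nu_i}$. Its Jacobian is $s^Q$. We define the \emph{dilates} of $u$ by
\[
u_s(y,\xi)=u(\delta_{1/s}y,\xi).
\]
A change of variables yields
\begin{equation}\label{scal}
K_j(u_s)=s^{Q-2j}K_j(u),\qquad B(u_s)=s^QB(u),\qquad P(u_s)=s^QP(u).
\end{equation}
In particular $u\mapsto u_s$ is an isomorphism of $H^1$, bounded locally uniformly in $s$. By density of smooth functions, $s\mapsto u_s$ is continuous in $H^1$.

\begin{proposition}\label{struct}
\textup{(i)} $Q\ge2L$. If $Q=2$, then $L=1$ and $N=\R^2$.

\textup{(ii)} $K_1(u)>0$ for every $u\in H^1\setminus\{0\}$.
\end{proposition}
\begin{proof}
(i) There are $\dim\fa$ simple roots, so $\dim N\ge\dim\fa$. As $\dim N+\dim\fa=n\ge3$, we get $\dim N\ge2$. This settles the case $L=1$, in which $Q=\dim N$ and $N$ is abelian.

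Let $L\ge2$. A positive root that is not simple is the sum of a simple root and a positive root, so every height $1,\dots,L$ occurs. Furthermore, at least two of the $\nu_i$ equal $1$. This is clear if there are two simple roots. Otherwise $X_0$ is a complex, quaternionic or octonionic hyperbolic space, and its simple root has multiplicity at least $2$. Therefore $Q\ge1+\frac12L(L+1)\ge2L$.

(ii) Suppose $K_1(u)=0$, and take $i$ with $\nu_i=1$. For almost every $\xi$, the function $u(\cdot,\xi)\in L^2(N)$ is invariant under right translations by $\exp(\R Y_i)$. This subgroup is closed and noncompact, so $u(\cdot,\xi)=0$.
\end{proof}

We now introduce the Poho\v{z}aev functional $\Pi$ and a quadratic form $J$:
\begin{equation}\label{PiJ}
\Pi=\sum_j(Q-2j)K_j+QP,\qquad J=E-\frac1Q\Pi=\frac2Q\sum_jjK_j .
\end{equation}
By \eqref{scal}, $\Pi(u_s)=s\frac{d}{ds}E(u_s)$. By Proposition~\ref{struct}, the coefficients $Q-2j$ are nonnegative, and $J(u)>0$ for $u\ne0$.

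\begin{proposition}\label{poh}
Every solution $u\in H^1$ of \eqref{eq} satisfies $\Pi(u)=0$.
\end{proposition}
\begin{proof}
By \eqref{G1} and Kato's inequality, $-\Delta|u|\le C(1+|u|^{4/(n-2)})|u|$. The Brezis--Kato argument \cite{BK} then gives $u\in W^{2,q}_{\rm loc}$ for all $q<\infty$.

Let $Z\in\fa$ be the vector on which all simple roots take the value $1$, so that each positive root takes its height as value. Write $y=(y',y_0)\in\R^m\times N_0$, and let $V$ be the generator of the flow
\[
(y',y_0,\xi)\mapsto(e^\sigma y',y_0,\xi+\sigma Z).
\]
By \eqref{coord}, this flow multiplies lengths in the direction $Y_i$ by $e^{\nu_i\sigma}$ and preserves lengths in the directions of $\fa$. In particular $\operatorname{div}V=Q$. With $e(u)=\frac12|\nabla u|^2-G(u)$, equation \eqref{eq} gives
\[
\operatorname{div}\big(Vu\cdot\nabla u-e(u)V\big)=\sum_i\nu_ie^{-2\alpha_i}|Y_iu|^2-Qe(u).
\]
Let $r$ be the distance from the origin of $X$. We have $|V|\le C(1+r)$, and $|\nabla u|^2$ and $G(u)$ are integrable. Multiply the identity by $\chi(r/R)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$, integrate, and let $R\to\infty$. The left-hand side tends to zero, so $2\sum_jjK_j(u)=QE(u)$. This is the assertion.
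\end{proof}

\begin{proposition}\label{neg}
Each of the conditions $\inf E<0$ and $\inf P<0$ is equivalent to \eqref{crit}.
\end{proposition}
\begin{proof}
We have $P\le E$. Conversely, if $P(u)<0$, then $E(u_s)\to-\infty$ as $s\to\infty$ by \eqref{scal}. So the first two conditions are equivalent.

Take orthonormal coordinates $\xi=(t,\xi')$ in $\fa$ with $2\rho(\xi)=ht$. If $\inf P<0$, then $P(u)<0$ for some $u\in C_c^\infty$. Since $P(u)\ge\int I(u(y,\cdot,\xi'))\,dy\,d\xi'$, condition \eqref{crit} follows.

Now let $I(\varphi)<0$. We first find $\psi\in C^1_c(\fa;\R^M)$ such that
\[
\int_\fa\Big(\frac12|\nabla\psi|^2-G(\psi)\Big)e^{2\rho}d\xi<0 .
\]
If $\dim\fa=1$, take $\psi=\varphi$. Otherwise take $\psi=\chi_R(\xi')\varphi(t)$, where $0\le\chi_R\le1$, $|\nabla\chi_R|\le2$, and $\chi_R$ equals $1$ for $|\xi'|\le R$ and $0$ for $|\xi'|\ge R+1$. The integral is then $cR^{\dim\fa-1}I(\varphi)+O(R^{\dim\fa-2})$ with $c>0$, which is negative for large $R$.

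Finally let $\eta\in C_c^\infty(N)$, $0\le\eta\le1$, be equal to $1$ on a fixed ball. The functional $P$ contains no derivatives in $y$. Hence $P(\eta\psi)<0$ if the set $\{0<\eta<1\}$ has small enough measure.
\end{proof}

\section{The constrained problem}

Let
\[
\M=\{u\in H^1\setminus\{0\}:\ \Pi(u)\le0\},\qquad d=\inf_{\M}J .
\]
Note that $P\le0$ on $\M$. If $P(u)<0$, then $u_s\in\M$ for large $s$.

\begin{proposition}\label{min}
Assume \eqref{crit}. Then $d>0$, the infimum is attained, and every minimizer $w$ satisfies $\Pi(w)=0$ and $E(w)=d$.
\end{proposition}
\begin{proof}
1. \emph{Normalization.} By Proposition~\ref{neg}, $\M\ne\emptyset$. Let $(u^l)$ be a minimizing sequence, and put
\[
K_*=\sum_{2j<Q}K_j,
\]
which is zero if $Q=2$. By \eqref{hardy} and \eqref{scal}, for $u\ne0$ the function $s\mapsto(B+K_*)(u_s)$ increases continuously from $0$ to $\infty$. So we can write $u^l=(v^l)_{s_l}$ with
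\begin{equation}\label{norm}
B(v^l)+K_*(v^l)=1 .
\end{equation}
The only term that may be missing from $K_*$ is $K_L$, when $Q=2L$. In that case $K_L(v^l)=K_L(u^l)\le J(u^l)$. Thus $(v^l)$ is bounded in $H^1$.

The boundedness of $J(u^l)$ and the inequality $\Pi(u^l)\le0$ read
\begin{gather}
\sum_js_l^{Q-2j}K_j(v^l)\le C,\label{up}\\
\sum_j(Q-2j)s_l^{-2j}K_j(v^l)\le-QP(v^l).\label{down}
\end{gather}

2. \emph{Nonvanishing.} Fix $q\in(2,2^*)$. By \eqref{G2} there is $\varepsilon\in(0,1)$ such that, for every $\eta>0$,
\[
G(z)\le\tfrac12(1-\varepsilon)\lambda_0|z|^2+\eta|z|^{2^*}+C_\eta|z|^q .
\]
Together with \eqref{hardy}, this gives
\[
P(v)\ge\varepsilon B(v)-\eta\|v\|_{2^*}^{2^*}-C_\eta\|v\|_q^q .
\]
Suppose that $\|v^l\|_q\to0$. Since $P(v^l)\le0$ and $\eta$ is arbitrary, we get $B(v^l)\to0$ and $P(v^l)\to0$. Then $K_*(v^l)\to1$ by \eqref{norm}, which is absurd if $Q=2$. If $Q>2$, then \eqref{up} shows that $s_l$ is bounded, and \eqref{down} then forces $K_*(v^l)\to0$. This is again a contradiction.

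By Lemma~\ref{van}, after translating each $v^l$ and passing to a subsequence, we have $v^l\rightharpoonup v\ne0$. We redefine $u^l$ as the dilate, with the same $s_l$, of the translated function $v^l$. By \eqref{scal}, this changes neither $J(u^l)$ nor $\Pi(u^l)$.

3. \emph{Control of the scale.} If $Q=2$, then $J$ and $\M$ are invariant under dilations, and we may take $s_l=1$. If $Q>2$, we use
\[
\liminf K_1(v^l)\ge K_1(v)>0 .
\]
The term $j=1$ in \eqref{up} bounds $s_l$ from above. Since $P(v^l)$ is bounded, the term $j=1$ in \eqref{down} bounds $s_l$ away from zero. In both cases, along a subsequence, $s_l\to s\in(0,\infty)$, and
\[
u^l\to w:=v_s\ne0\qquad\text{weakly in $H^1$ and almost everywhere.}
\]

4. \emph{Splitting.} Let $r^l=u^l-w$. By weak convergence and Lemma~\ref{bl},
\[
J(u^l)=J(w)+J(r^l)+o(1),\qquad\Pi(u^l)=\Pi(w)+\Pi(r^l)+o(1).
\]
If $\Pi(w)>0$, then $\Pi(r^l)<0$ for large $l$. So $r^l\in\M$ and $d\ge J(w)+d$, which contradicts $J(w)>0$. Hence $w\in\M$ and $J(w)\le d$. Thus $w$ is a minimizer and $d=J(w)>0$.

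If a minimizer $w$ had $\Pi(w)<0$, then $\theta w$ would lie in $\M$ for some $\theta<1$, with $J(\theta w)<d$. So $\Pi(w)=0$, and $E(w)=J(w)=d$.
\end{proof}

\section{Ground states in dimension three and higher}

The passage from minimizers to solutions depends on $Q$. The case $Q=2$ occurs for $\Hy^3$, $\Hy^2\times\R$ and $\Hy^2\times\Hy^2$. In that case the constraint is invariant under dilations, and one has to show that it is not degenerate.

\begin{proposition}\label{sol}
Let $w$ be a minimizer in Proposition~\ref{min}.

\textup{(i)} If $Q>2$, then $w$ solves \eqref{eq}, and $\max_{s>0}E(w_s)=d$.

\textup{(ii)} If $Q=2$, then some dilate of $w$, which is also a minimizer, solves \eqref{eq}.
\end{proposition}
\begin{proof}
1. Let $Q>2$. The function
\[
s^{-Q}\Pi(w_s)=\sum_j(Q-2j)s^{-2j}K_j(w)+QP(w)
\]
is strictly decreasing and vanishes at $s=1$. So $\Pi(w_s)$ is positive for $s<1$ and negative for $s>1$, and $E(w_s)\le E(w)=d$ for all $s$.

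Suppose that $E'(w)\phi=-2$ for some $\phi\in H^1$. Choose $\delta\in(0,1)$ such that $w_s+\varepsilon\phi\ne0$ and $E'(w_s+\varepsilon\phi)\phi\le-1$ whenever $|s-1|\le\delta$ and $0\le\varepsilon\le\delta$. For these values,
\[
E(w_s+\varepsilon\phi)\le d-\varepsilon .
\]
For small $\varepsilon>0$ we have $\Pi(w_{1-\delta}+\varepsilon\phi)>0>\Pi(w_{1+\delta}+\varepsilon\phi)$. So $\Pi(w_s+\varepsilon\phi)=0$ for some intermediate $s$. This function belongs to $\M$, and its energy equals its value of $J$, which is at least $d$. The contradiction proves (i).

2. Let $Q=2$. Then $y=(y_1,y_2)\in\R^2$, $Y_i=\partial/\partial y_i$, and
\[
J=K_1,\qquad\Pi=2P,\qquad E=K_1+P .
\]
The coefficients in \eqref{coord} do not depend on $y$. Define $p\in L^1(\R)$ by
\[
p(y_1)=\int_{\R\times\fa}\Big(\frac12|\nabla_\xi w|^2-G(w)\Big)e^{2\rho}\,dy_2\,d\xi .
\]
We claim that $p$ does not vanish almost everywhere. Assume that it does, and let $b\le\infty$ be the essential supremum of $y_1$ on the set $\{w\ne0\}$. For $a<b$ consider the even reflection
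\[
w^a(y_1,y_2,\xi)=w(a+|y_1|,y_2,\xi).
\]
It is a nonzero element of $H^1$, and $P(w^a)=2\int_a^\infty p=0$, so $w^a\in\M$. On the other hand $K_1(w^a)\to0$ as $a\uparrow b$. This contradicts $d>0$.

3. By the claim there is $\eta\in C_c^\infty(\R)$ with $\int\eta p=-1$. For small $|t|$, the map $\Phi_t(y_1)=y_1+t\int_{-\infty}^{y_1}\eta$ is a diffeomorphism of $\R$. Set $T_tu=u(\Phi_t^{-1}(y_1),y_2,\xi)$. Then, with $\eta=\eta(y_1)$,
\begin{align*}
P(T_tu)&=\int_X(1+t\eta)\Big(\frac12|\nabla_\xi u|^2-G(u)\Big)dx,\\
K_1(T_tu)&=\frac12\int_X\Big(\frac{e^{-2\alpha_1}|Y_1u|^2}{1+t\eta}+(1+t\eta)e^{-2\alpha_2}|Y_2u|^2\Big)dx .
\end{align*}
Fix $\phi\in H^1$. These formulas show that
\[
\pi(t,\varepsilon)=P\big(T_t(w+\varepsilon\phi)\big),\qquad\kappa(t,\varepsilon)=K_1\big(T_t(w+\varepsilon\phi)\big)
\]
are $C^1$ near the origin. We have $\pi(0,0)=0$ and $\partial_t\pi(0,0)=-1$, and the origin is a local minimum of $\kappa$ on $\{\pi\le0\}$. By the multiplier rule, $\nabla\kappa+\mu\nabla\pi=0$ at the origin for some $\mu\ge0$. The first component gives $\mu=\partial_t\kappa(0,0)$, which does not depend on $\phi$. The second component therefore gives
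\[
K_1'(w)\phi+\mu P'(w)\phi=0\qquad\text{for all }\phi\in H^1 .
\]
The choice $\phi=w$ shows that $\mu>0$. Put $s=\sqrt\mu$. By \eqref{scal},
\[
E'(w_s)\phi_s=K_1'(w)\phi+s^2P'(w)\phi=0\qquad\text{for all }\phi\in H^1,
\]
so $w_s$ is a solution.
\end{proof}

Let $\Gamma$ be the set of continuous paths $\gamma:[0,1]\to H^1$ with $\gamma(0)=0$ and $E(\gamma(1))<0$. The mountain pass level is
\[
c(E)=\inf_{\gamma\in\Gamma}\max_{t\in[0,1]}E(\gamma(t)).
\]

\begin{theorem}\label{main}
Let $X$ be a non-flat, simply connected symmetric space of nonpositive curvature of dimension $n\ge3$, and let $G\in C^1(\R^M)$, $G(0)=0$, satisfy \eqref{G1} and \eqref{G2}. The following are equivalent:
\begin{itemize}
\item[\rm(a)] equation \eqref{eq} has a nonzero solution in $H^1$;
\item[\rm(b)] $E$ takes a negative value;
\item[\rm(c)] condition \eqref{crit} holds.
\end{itemize}
If they hold, there is a solution $w$ with
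\[
E(w)=c(E)=\min\{E(u):\ u\in H^1\setminus\{0\}\text{ solves \eqref{eq}}\}>0 .
\]
If moreover $M=1$ and $G$ is even, then $w$ can be chosen positive.
\end{theorem}
\begin{proof}
1. The equivalence of (b) and (c) is Proposition~\ref{neg}. Let $u\ne0$ be a solution. Then $\Pi(u)=0$ by Proposition~\ref{poh}. If $Q>2$, this gives $P(u)<0$. If $Q=2$, it gives $P(u)=0$, while $P'(u)u=-2K_1(u)<0$, so that
\begin{equation}\label{push}
P((1+\varepsilon)u)<0\qquad\text{for small }\varepsilon>0 .
\end{equation}
Thus (a) implies (c), by Proposition~\ref{neg}.

2. Assume (c). Propositions~\ref{min} and \ref{sol} provide a nonzero solution $w$ with $E(w)=J(w)=d>0$. Every nonzero solution $u$ has $\Pi(u)=0$, so $u\in\M$ and $E(u)=J(u)\ge d$. Hence $w$ has least energy.

If $M=1$ and $G$ is even, the absolute value of a minimizer is a minimizer. So we may take $w\ge0$, and then $w>0$ by \eqref{G1} and the strong maximum principle.

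3. We show that $c(E)\ge d$. Since $J\ge d$ on $\M$, the set $\M$ stays away from the origin, and so it is closed. Let $\gamma\in\Gamma$. By \eqref{PiJ}, $\gamma(1)\in\M$. Let $t_0>0$ be the first time at which $\gamma$ meets $\M$. For $t<t_0$ we have $\Pi(\gamma(t))\ge0$. Hence $\Pi(\gamma(t_0))=0$ and $E(\gamma(t_0))=J(\gamma(t_0))\ge d$.

4. We show that $c(E)\le d$. Let $P(u)<0$ and $\sigma>0$. Join $0$ to $u_\sigma$ by a segment, and then follow the curve $u_s$, $s\ge\sigma$, until the energy becomes negative. On the segment,
\[
E(\theta u_\sigma)=\theta^2\sum_jK_j(u_\sigma)+\sigma^QP(\theta u)\le E(u_\sigma)+C\sigma^Q,\qquad0\le\theta\le1,
\]
where $C$ depends only on $u$. Letting $\sigma\to0$, we obtain
\[
c(E)\le\sup_{s>0}E(u_s).
\]
If $Q>2$, take $u=w$; the supremum is $d$ by Proposition~\ref{sol}. If $Q=2$, take $u=(1+\varepsilon)w$, which is allowed by \eqref{push}. The supremum is then $K_1(u)=(1+\varepsilon)^2d$, and we let $\varepsilon\to0$.
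\end{proof}

We now make \eqref{crit} explicit for bistable equations. Let $\omega\in C^1[0,1]$ be positive in $(0,1)$, with $\omega(0)=\omega(1)=0$ and $\omega'(0)>\max\{c,0\}$ for some $c\in\R$. Set
\begin{equation}\label{bist}
g=\omega\,(c-\omega')\quad\text{on }[0,1],\qquad g=0\quad\text{elsewhere.}
\end{equation}
The solutions of $\varphi'=-\omega(\varphi)$ are travelling fronts of speed $c$, that is, they satisfy $\varphi''+c\varphi'+g(\varphi)=0$. Every bistable $g\in C^1[0,1]$ with $g'(0)<0$ and $g'(1)<0$ has such a front \cite{FM}, and so is of the form \eqref{bist}.

\begin{corollary}\label{cor}
Let $X$ be as in Theorem~\ref{main} and $g$ as in \eqref{bist}. The equation $-\Delta u=g(u)$ has a solution $u\in H^1$ with $0<u<1$ if and only if $c>h$. In particular, for $k>0$ and $0<\theta<1$, the equation
\[
-\Delta u=k^2u(1-u)(u-\theta)\qquad\text{on }\Hy^n,\ n\ge3,
\]
has such a solution if and only if $k(1-2\theta)>\sqrt2\,(n-1)$.
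\end{corollary}
\begin{proof}
Extend $\omega$ by zero and put $W(s)=\int_0^s\omega\ge0$. The primitive of $g$ is $G=cW-\frac12\omega^2$, and it satisfies \eqref{G1} and \eqref{G2}. By the maximum principle, every nonzero solution in $H^1$ takes its values in $(0,1)$. An integration by parts gives
\[
I(\varphi)=\int_\R\Big(\frac12\big(\varphi'+\omega(\varphi)\big)^2+(h-c)W(\varphi)\Big)e^{ht}dt,\qquad\varphi\in C^1_c(\R).
\]
If $c\le h$, this is nonnegative.

If $c>h$, let $\varphi'=-\omega(\varphi)$, $\varphi(0)=\frac12$. Then $0<\varphi<1$. Since $\omega'(0)>h$, both $\varphi$ and $\varphi'$ are $O(e^{-ht})$ as $t\to+\infty$. So for smooth cut-offs of $\varphi$ to larger and larger intervals, $I$ tends to $(h-c)\int W(\varphi)e^{ht}dt<0$. Now apply Theorem~\ref{main}.

For the cubic, $\omega(s)=ks(1-s)/\sqrt2$ and $c=k(1-2\theta)/\sqrt2$.
\end{proof}

\begin{remark}\rm
The proofs use only the group structure behind \eqref{coord} and \eqref{scal}, the vector $Z$, and the inequality $Q\ge2L$. They apply without change to Damek--Ricci spaces, where $N$ is of Heisenberg type, $L=2$ and $Q\ge4$.
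\end{remark}

\section{The hyperbolic plane}

On $\Hy^2$ we have $Q=L=1$, and the exponent $Q-2$ in \eqref{scal} is negative. It is not only the method that fails here.

\begin{theorem}\label{plane}
There is $g\in C^\infty(\R)$, with $g(s)=-2s$ near $s=0$ and $g(s)=(s-4)^3$ for $s\ge5$, such that the only solution of $-\Delta u=g(u)$ in $H^1(\Hy^2)$ is $u=0$.
\end{theorem}

For this $g$ the origin is a strict local minimum of $E$, and $E$ is unbounded from below. The same nonlinearity has a ground state on $\R^2$ by \cite{BGK}, and on $\Hy^3$ by Theorem~\ref{main}.

\begin{proof}
1. \emph{The nonlinearity.} Choose $\omega\in C^\infty[0,\infty)$ such that
\[
\omega(s)=2s\ \text{ on }[0,\tfrac1{10}],\qquad\omega>0\ \text{ on }(0,1),\qquad\omega=0\ \text{ on }[1,\infty),\qquad\omega'\ge-\tfrac12 .
\]
Then $\omega\le\frac12$. Choose $\zeta\in C^\infty(\R)$ such that $\zeta(v)=0$ for $v\le0$, $0<\zeta(v)\le v^3$ for $v>0$, and $\zeta(v)=v^3$ for $v\ge1$. Define
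\[
g(s)=\omega(s)\big(1-\omega'(s)\big)+\zeta(s-4)\quad(s\ge0),\qquad g(s)=-2s\quad(s\le0).
\]
On $[0,1]$ this is \eqref{bist} with the borderline speed $c=h=1$.

2. \emph{Reduction to a first order equation.} Let $u\in H^1(\Hy^2)$ be a nonzero solution. Testing the equation with the negative part of $u$ gives $u\ge0$. By local elliptic estimates, $u$ is smooth, and $u$ and $\nabla u$ tend to zero at infinity. By the strong maximum principle $u>0$. By Lemma~\ref{mp}, $u$ is radial about a maximum point. Thus
\[
(u'\sinh r)'=-g(u)\sinh r,\qquad u(0)=\max u,\qquad u'(0)=0 .
\]
Put
\[
y(r)=-\big(u'+\omega(u)\big)\sinh r .
\]
Using $-u'\sinh r=y+\omega(u)\sinh r$ and $\cosh r-\sinh r=e^{-r}$, we find
\begin{equation}\label{y}
y'=\omega'(u)\,y-\omega(u)e^{-r}+\zeta(u-4)\sinh r,\qquad y(0)=0 .
\end{equation}
For large $r$ this becomes $y'=2y-2ue^{-r}$. Since $y=o(e^r)$, it follows that
\[
y(r)=2e^{2r}\int_r^\infty u(t)e^{-3t}dt,
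\]
and hence
\begin{equation}\label{tail}
0<y(r)\le Ce^{-r}\qquad\text{for large }r .
\end{equation}

3. \emph{The case $u(0)\le4$.} The last term in \eqref{y} vanishes, so $y'\le\omega'(u)y$. Therefore $y\le0$ everywhere, contrary to \eqref{tail}.

4. \emph{The case $u(0)=4+b$, $b>0$.} Let $r_0<r_1$ be the first radii at which $u=4$ and $u=1$. On $(0,r_1]$ we have $\omega(u)=\omega'(u)=0$, so $y=-u'\sinh r$ is positive and nondecreasing there, and $u$ is decreasing. On $[r_0,r_1]$ the function $y$ equals a constant $y_1$. We claim that $y_1>1$.

On $[0,r_0]$ we have $y'\le b^3\sinh r$. So $-u'\le b^3\tanh\frac r2\le\frac12b^3r$, and
\[
u(r)-4\ge b\big(1-\tfrac14b^2r^2\big).
\]
In particular $r_0\ge2/b$, and $u-4\ge\frac34b$ on $[0,1/b]$. If $b\ge8$, then
\[
y_1\ge\Big(\frac{3b}4\Big)^3\Big(\cosh\frac1b-1\Big)\ge\frac{27b}{128}>1 .
\]
If $b\le8$, then $r_0\ge\frac14$, and
\[
3=u(r_0)-u(r_1)=y_1\int_{r_0}^{r_1}\frac{dr}{\sinh r}\le y_1\log\coth\frac18<3y_1 .
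\]
This proves the claim.

For $r\ge r_1$, and as long as $y>0$, equation \eqref{y} gives $y'\ge-\frac12y-\frac12e^{-r}$, that is, $(e^{r/2}y)'\ge-\frac12e^{-r/2}$. Integration yields
\[
e^{r/2}y(r)\ge y_1-1>0 .
\]
So $y$ never vanishes, and this inequality holds for all $r\ge r_1$. It contradicts \eqref{tail}.
\end{proof}

\section{Appendix}

\subsection{Vanishing and splitting}

The first lemma is due to P.-L.~Lions \cite[Lemma I.1]{Li}. For manifolds of bounded geometry see \cite[Section 2.1]{CMMT}. The form below follows from Rellich's theorem and the transitivity of translations.

\begin{lemma}\label{van}
Let $(v^l)$ be bounded in $H^1$ and let $2<q<2^*$. If $\|v^l\|_q$ does not tend to zero, then there are translations $\tau_l$ such that a subsequence of $v^l\circ\tau_l$ has a nonzero weak limit.
\end{lemma}

The second lemma is a case of the Brezis--Lieb lemma \cite[Theorem 2]{BrL83}, which holds with the same proof for vector-valued functions. It applies because \eqref{G1} gives, for every $\varepsilon>0$,
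\[
|G(z+z')-G(z)|\le\varepsilon(|z|^2+|z|^{2^*})+C_\varepsilon(|z'|^2+|z'|^{2^*}).
\]

\begin{lemma}\label{bl}
If $(u^l)$ is bounded in $H^1$ and $u^l\to w$ almost everywhere, then
\[
\int_XG(u^l)\,dx-\int_XG(u^l-w)\,dx\to\int_XG(w)\,dx .
\]
\end{lemma}

\subsection{Radial symmetry in $\Hy^2$}

The last lemma is the moving plane theorem of \cite{GNN}, carried over to hyperbolic space in \cite{ADG}. We include the proof of the case that we need.

\begin{lemma}\label{mp}
Let $g\in C^1(\R)$ be strictly decreasing on $[0,s_0]$, $s_0>0$. Let $u>0$ be a classical solution of $-\Delta u=g(u)$ on $\Hy^2$ that tends to zero at infinity. Then $u$ is radial about each of its maximum points.
\end{lemma}
\begin{proof}
Let $o$ be a maximum point. Take Fermi coordinates $(t,z)$ along a geodesic through $o$, with $o=(0,0)$. The metric is $\cosh^2z\,dt^2+dz^2$, so the maps $t\mapsto2\lambda-t$ are isometries. On $\{t>\lambda\}$ consider
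\[
w_\lambda(t,z)=u(2\lambda-t,z)-u(t,z).
\]
This function vanishes for $t=\lambda$ and at infinity, and it solves a linear equation with a bounded coefficient. A negative minimum of $w_\lambda$ must lie in the compact set $\{u\ge s_0\}$, since otherwise $\Delta w_\lambda<0$ at that point. Hence $w_\lambda\ge0$ for large $\lambda$. For very negative $\lambda$ we have $w_\lambda(o)<0$. So the number
\[
\lambda_*=\inf\{\lambda:\ w_\mu\ge0\text{ for all }\mu\ge\lambda\}
\]
is finite.

As $\lambda\uparrow\lambda_*$ along a suitable sequence, negative minima of $w_\lambda$ accumulate at a point where $w_{\lambda_*}$ and its gradient both vanish. The strong maximum principle and Hopf's lemma then give $w_{\lambda_*}\equiv0$. For $\lambda>\lambda_*$ we have $w_\lambda\not\equiv0$, because $u$ is not periodic in $t$, and so $w_\lambda>0$. Thus $u$ is even about $t=\lambda_*$ and strictly decreasing in $t$ for $t>\lambda_*$. This forces $\lambda_*=0$. Hence $u$ is invariant under the reflection in every geodesic through $o$.
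\end{proof}

\begin{thebibliography}{99}
\bibitem{ADG} L.~Almeida, L.~Damascelli, Y.~Ge, A few symmetry results for nonlinear elliptic PDE on noncompact manifolds, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 19 (2002), 313--342.
\bibitem{BFV} E.~Berchio, A.~Ferrero, M.~Vallarino, Partial symmetry and existence of least energy solutions to some nonlinear elliptic equations on Riemannian models, arXiv:1409.2748.
\bibitem{BGK} H.~Berestycki, T.~Gallou\"et, O.~Kavian, \'Equations de champs scalaires euclidiens non lin\'eaires dans le plan, C. R. Acad. Sci. Paris 297 (1983), 307--310.
\bibitem{BL} H.~Berestycki, P.-L.~Lions, Nonlinear scalar field equations. I. Existence of a ground state, Arch. Rational Mech. Anal. 82 (1983), 313--345.
\bibitem{BK} H.~Brezis, T.~Kato, Remarks on the Schr\"odinger operator with singular complex potentials, J. Math. Pures Appl. 58 (1979), 137--151.
\bibitem{BrL83} H.~Brezis, E.~Lieb, A relation between pointwise convergence of functions and convergence of functionals, Proc. Amer. Math. Soc. 88 (1983), 486--490.
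\bibitem{BrL} H.~Brezis, E.~Lieb, Minimum action solutions of some vector field equations, Comm. Math. Phys. 96 (1984), 97--113.
\bibitem{CFHR} M.~Cencelj, I.~Farag\'o, R.~Horv\'ath, D.~Repov\v{s}, On nonlinear Schr\"odinger equations on the hyperbolic space, arXiv:2009.01602.
\bibitem{CM} H.~Christianson, J.~Marzuola, Existence and stability of solitons for the nonlinear Schr\"odinger equation on hyperbolic space, Nonlinearity 23 (2010), 89--106.
\bibitem{CMMT} H.~Christianson, J.~Marzuola, J.~Metcalfe, M.~Taylor, Nonlinear bound states on weakly homogeneous spaces, Comm. Partial Differential Equations 39 (2014), 34--97.
\bibitem{FM} P.~Fife, J.~B.~McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, Arch. Rational Mech. Anal. 65 (1977), 335--361.
\bibitem{GNN} B.~Gidas, W.-M.~Ni, L.~Nirenberg, Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$, Adv. in Math. Suppl. Stud. 7A (1981), 369--402.
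\bibitem{He} S.~Helgason, Differential Geometry, Lie Groups, and Symmetric Spaces, Academic Press, 1978.
\bibitem{J} L.~Jeanjean, On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer-type problem set on $\R^N$, Proc. Roy. Soc. Edinburgh Sect. A 129 (1999), 787--809.
\bibitem{JT} L.~Jeanjean, K.~Tanaka, A remark on least energy solutions in $\R^N$, Proc. Amer. Math. Soc. 131 (2003), 2399--2408.
\bibitem{Li} P.-L.~Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 2, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 223--283.
\bibitem{LMN} M.~Lucia, C.~Muratov, M.~Novaga, Existence of traveling waves of invasion for Ginzburg--Landau-type problems in infinite cylinders, Arch. Ration. Mech. Anal. 188 (2008), 475--508.
\bibitem{MS} G.~Mancini, K.~Sandeep, On a semilinear elliptic equation in $\Hy^n$, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 7 (2008), 635--671.
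\bibitem{MM} A.~Manna, B.~B.~Manna, A scalar field equation on hyperbolic space with indefinite sign nonlinearity: the sublinear case, arXiv:2605.04687.
\bibitem{Ma} M.~Mari\c{s}, Traveling waves for nonlinear Schr\"odinger equations with nonzero conditions at infinity, Ann. of Math. 178 (2013), 107--182.
\bibitem{MPT} H.~Matano, F.~Punzo, A.~Tesei, Front propagation for nonlinear diffusion equations on the hyperbolic space, J. Eur. Math. Soc. 17 (2015), 1199--1227.
\bibitem{Sh} J.~Shatah, Unstable ground state of nonlinear Klein--Gordon equations, Trans. Amer. Math. Soc. 290 (1985), 701--710.
\bibitem{T} K.~Tintarev, Concentration-compactness at the mountain pass level in semilinear elliptic problems, arXiv:math/0703851.
\end{thebibliography}

\end{document}
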